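\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rv}{rv}
\def\ac{\overline{\rm ac}}
\def\Loc{{\rm Loc}}
\def\VF{{\rm VF}}
\def\RF{{\rm RF}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\LL{{\mathbf L}}
\def\QQ{{\mathbf Q}}
\def\TT{{\mathbf T}}
\def\ZZ{{\mathbf Z}}
\def\ee{{\mathbf e}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\def\fp{{\mathfrak p}}
\def\llp{\mathopen{(\!(}}
\def\rrp{\mathclose{)\!)}}

\begin{document}

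\title[Values of constructible exponential functions]{Values of constructible
exponential functions and transfer of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{CL}, Cluckers and Loeser introduced a class of functions, defined
uniformly over non archimedean local fields $K$, which is stable under
integration and contains the exponential integrals
\[
\lambda\longmapsto\int_{K^n}f(x,\lambda)\,\psi(g(x,\lambda))\,|dx|,
\]
with $f$ constructible, $g$ definable and $\psi$ an additive character of $K$.
Their transfer principle \cite[Theorem 9.2.4]{CL} concerns large residue
characteristic $p$. It says that the validity of an identity between two such
integrals, for all $\lambda$ and all suitably normalized $\psi$, depends only on
the residue field of $K$. It has since been extended to integrability and
boundedness \cite{CGH1} and to multiplicative characters \cite{CLNV}; see
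\cite{Cl} for a recent survey.

For inequalities, the strongest result we know is due to Cluckers, Gordon and
Halupczok \cite[Theorems 3.1 and 3.2]{CGH2}, following the case without
oscillation in \cite[Appendix B]{ST}. Suppose that $|H|\leq|G|$ over one field,
for all $\psi$, and that $G$ involves only the character of the residue field.
Then $|H|\leq C|G|$ over every field with the same residue field, for a constant
$C$ depending on the data. These authors raise the possibility that $C$ can be
taken close to $1$. The difficulty is that $\psi$ takes only $p$ values in
characteristic $p$, while its values are dense in the circle in characteristic
zero. The proofs in \cite{CL} and \cite{CGH2} avoid this difficulty by using
orthogonality in $\psi$, which forgets the individual values of $H$.

\medskip

In this paper we compare the values themselves. We show that every value of a
tuple of constructible exponential functions is attained over any other field
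with the same residue field, up to a relative error $p^{-\delta}$ (Theorem
\ref{main}). Hence $|H|\leq|G|$ over one field implies
\[
|H|\leq|G|+p^{-\delta}\|G\|
\]
over the other. Here $G$ is arbitrary, and $\|G\|$ is its quadratic mean with
respect to $\psi$. For $G=0$ this is the principle of \cite{CL}, and in the
setting of \cite{CGH2} it gives $C=1+p^{-\delta}$. Moreover, when the formulas
involved have no symbol for the uniformizer, the hypothesis is needed for
\emph{one} character only. To our knowledge this is new even for identities.

From characteristic zero to characteristic $p$ we obtain a transfer with no error
at all: every value taken in characteristic $p$ is taken over all sufficiently
ramified $p$-adic fields (Theorem \ref{exact}). So positivity, or an inequality
between two oscillating functions, holds in characteristic $p$ as soon as it holds
in characteristic zero. Finally, identities can be transferred between
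\emph{different} residue fields. An identity which holds over $\QQ_p$ for a set
of primes of density one holds over all local fields of large residue
characteristic (Theorem \ref{horizontal}).

The statement one would most like to have is that inequalities transfer exactly
between any two fields with the same residue field. We show that it is false, both
from $\FF_p\llp t\rrp$ to $\QQ_p$ and from $\QQ_p$ to $\FF_p\llp t\rrp$. We also
show that no $\delta>0$ works for all functions, even in the setting of
\cite{CGH2}. Thus the error term above has the best possible form.

\medskip

The paper is organized as follows. Section \ref{prel} recalls the tools and puts
functions in a normal form, essentially that of \cite[\S9.2]{CL} and
\cite[\S4]{CGH2}. Section \ref{results} contains the theorems on values, their
consequences and the counterexamples. Theorem \ref{main} is proved in section
\ref{proofmain}, by eliminating one valued field variable at a time. On a suitable
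ball, each integral linear combination of the phases with coefficients of size
$p^{o(1)}$ is either constant modulo the maximal ideal or oscillates with mean
zero. A dichotomy of this kind over finite fields, based there on the Weil bound,
underlies the work of Kowalski \cite{Ko} and Hrushovski \cite{Hr}. In section
\ref{proofexact} we prove Theorem \ref{exact}, by combining quantifier elimination
with the close fields of Krasner, Deligne and Kazhdan \cite{De,Ka} and an
approximation property of the type studied by Greenberg \cite{Gr}. In section
\ref{last} we change the residue field, by reduction to the argument of Serre's
rigidity theorem \cite[Theorem 1.3]{Se}, and we conclude with the transfer
principle for integrals with parameters.

\section{Preliminaries}\label{prel}

\subsection{Definable sets and constructible exponential functions}
Let $\cO$ be the ring of integers of a number field $\Omega$. By a local field we
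mean a non archimedean local field $K$ together with a ring morphism $\cO\to K$
and a uniformizer $\varpi_K$. We write $R_K$, $M_K$ and $k_K$ for the valuation
ring, its maximal ideal and the residue field, and $p$ and $q$ for the
characteristic and the cardinality of $k_K$. Let $\Loc_N$ be the class of local
fields with $p>N$. Two local fields have \emph{the same residue field} if their
residue fields have been identified as $\cO$-algebras.

For $\xi\in k_K$ put $\ee(\xi)=\exp(2\pi i\,{\rm Tr}_{k_K/\FF_p}(\xi)/p)$. Let
$\cD_K$ be the set of additive characters $\psi$ of $K$ with
$\psi(x)=\ee(\bar x)$ for $x\in R_K$. It is a torsor under the compact dual of
$K/R_K$, so it carries an invariant probability measure, and
\begin{equation}\label{orth}
\int_{\cD_K}\psi(z)\,d\psi=0\qquad\text{if }\ord z<0.
\end{equation}

Let $\cL$ be the Denef--Pas language. It has a valued field sort $\VF$ and a
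residue field sort $\RF$, both with the ring language, a sort $\ZZ$ with the
Presburger language, the maps $\ord$ and $\ac$, and constants in $\VF$ for the
elements of $\cO[[t]]$. It is interpreted in $K$ by $t\mapsto\varpi_K$ and
$\ac(\varpi_K)=1$. Let $\cL_0$ be the same language with constants only for the
elements of $\cO$. A definable set $X$ is the family of sets $X_K$ defined by an
$\cL$-formula, for $K\in\Loc_N$ with $N$ large, and similarly for definable
functions. We enlarge $N$ when needed, in a way depending only on the formulas
under consideration.

Let $\cC(X)$ be the ring of families of functions $X_K\to\QQ$ generated by the
constants $1/(1-q^{-i})$ with $i>0$, the functions $\alpha$ and $q^\alpha$ with
$\alpha:X\to\ZZ$ definable, and the functions $x\mapsto\#Y_x$ with
$Y\subset X\times\RF^r$ definable. The ring $\cC^{\exp}(X)$ consists of the
families $H=(H_{K,\psi})$, indexed by $K$ and $\psi\in\cD_K$, which are finite
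sums of terms
\begin{equation}\label{term}
x\longmapsto f(x)\sum_{y\in Y_x}\ee(\xi(x,y))\,\psi(g(x,y)),
\end{equation}
with $f\in\cC(X)$ and with $Y\subset X\times\RF^r$, $\xi:Y\to\RF$ and
$g:Y\to\VF$ definable. These are the specializations of the constructible
exponential functions of \cite{CL}. Taking all $g$ equal to $0$ gives the subring
$\cC^{\rm e}(X)$. We set
\[
\|H\|_K(x)=\Bigl(\int_{\cD_K}|H_{K,\psi}(x)|^2\,d\psi\Bigr)^{1/2}.
\]
In particular $\|H\|=|H|$ for $H\in\cC^{\rm e}(X)$.

\subsection{Quantifier elimination and the Jacobian property}
We write $\rv(x)=(\ord x,\ac\,x)$ for $x\neq0$, and $\rv(0)=(0,0)$.

\begin{theorem}[Pas \cite{Pas}]\label{qe}
Let $\theta(x,s)$ be an $\cL$-formula, with $x$ the valued field variables and $s$
the others. There are polynomials $P_1,\dots,P_l\in\cO[[t]][x]$ and a Boolean
combination $\theta'$ of ring formulas on $\RF$ and Presburger formulas on $\ZZ$
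such that, for $N$ large and $K\in\Loc_N$,
\[
\theta(x,s)\iff\theta'(\rv P_1(x),\dots,\rv P_l(x),s).
\]
For an $\cL_0$-formula the $P_j$ can be taken in $\cO[x]$.
\end{theorem}

It follows that a formula with no free valued field variable defines the same set
in any two fields of $\Loc_N$ with the same residue field, for $N$ large. We refer
to this as the Ax--Kochen--Er\v{s}ov principle.

\begin{remark}\label{root}
Let $P_j(x,y)$ be the polynomials attached to a formula $\theta(x,y,s)$, where $y$
is a single valued field variable. If $\theta(x,\cdot,s)$ has a unique solution
$y$, then $y$ is a root of one of those $P_j(x,\cdot)$ which are nonzero.
Otherwise all the $\rv P_j(x,\cdot)$ would be constant near $y$.
\end{remark}

For the next two statements let $K$ be an ultraproduct of local fields whose
residue field $k$ has characteristic zero, and let $\Gamma$ be its value group.
Let $A\subset K$. We say \emph{definable over $A$} for definable with parameters
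in $A\cup k\cup\Gamma$, in one fixed language, $\cL$ or $\cL_0$. The following is
proved in \cite{CHR}; see \S\S1.2--1.3 there for the statements, and for the fact
that they apply to henselian fields with an angular component.

\begin{theorem}\label{jac}
Let $Y\subset K$ and $f_1,\dots,f_n:K\to K$ be definable over $A$. There is a
finite nonempty set $C\subset K$, definable over $A$, such that on every fiber
$B\subset K\setminus C$ of the map $y\mapsto(\rv(y-c))_{c\in C}$ the following
hold.
\begin{enumerate}
\item Either $B\subset Y$ or $B\cap Y=\emptyset$.
\item Each $f_j$ is differentiable on $B$, and
$\rv\bigl((f_j(y')-f_j(y''))/(y'-y'')\bigr)$ is the same for all $y'\neq y''$ in
$B$. This common value is therefore $\rv f_j'(y)$, for any $y\in B$.
\end{enumerate}
\end{theorem}

\begin{lem}\label{points}
\begin{enumerate}
\item Every element of a finite subset of $K$ definable over $A$ is definable
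over $A$.
\item If a coset $w+M_K$ is definable over $A$, then $w+R_K$ contains an element
definable over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be the finite set and $c_0$ its arithmetic mean. If $\#C>1$, then
$\rv(c-c_0)$ is not constant on $C$, since $\sum_c(c-c_0)=0$ and $k$ has
characteristic zero. The fibers of this map on $C$ are definable over $A$, and we
conclude by induction on $\#C$.

(2) Apply Theorem \ref{jac} to $Y=w+M_K$. If $C$ did not meet $w+R_K$, then
$w+R_K$ would lie in a single fiber $B$, although it meets both $Y$ and its
complement. Now use (1).
\end{proof}

\subsection{A normal form}\label{data}
From now on we fix a definable set $X$ and functions $H_1,\dots,H_d$ in
$\cC^{\exp}(X)$. Let $V$ be the space of their linear combinations with complex
coefficients. We call these data \emph{$t$-free} if they are given by
$\cL_0$-formulas.

\begin{prop}\label{normal}
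There are a definable set $X'\subset X\times\VF^n$ projecting onto $X$ and a
definable surjection $\rho:X'\to S\subset\RF^r\times\ZZ^{r'}$ with the following
property. For every $H\in V$ there are linear combinations $h_1,\dots,h_n$ of
functions in $\cC^{\rm e}(S)$ such that, for $K\in\Loc_N$, $\psi\in\cD_K$ and
$(x,z)\in X'_K$,
\begin{equation}\label{nf}
H_{K,\psi}(x)=\sum_{i=1}^nh_i(\rho(x,z))\,\psi(z_i),\qquad
\|H\|_K(x)^2=\sum_{i=1}^n|h_i(\rho(x,z))|^2 .
\end{equation}
If $H=H_j$ lies in $\cC^{\rm e}(X)$, then $H_K(x)=h_1(\rho(x,z))$. If the data are
$t$-free, so are $X'$, $\rho$ and the $h_i$.
\end{prop}

\begin{proof}
Write each $H_j$ as a sum of terms (\ref{term}), with $g=0$ when
$H_j\in\cC^{\rm e}(X)$. By Remark \ref{root} there is $n$ such that, for every $K$
and $x$, the functions $g(x,\cdot)$ take fewer than $n$ values altogether. Let
$X'$ be the set of $(x,z)$ such that $z_1=0$, $\ord(z_i-z_l)<0$ for $i\neq l$, and
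each of these values lies in some $z_i+R_K$. It projects onto $X$ because $K/R_K$
is infinite.

Group the $y$ in (\ref{term}) according to the coset $z_i+R_K$ containing
$g(x,y)$, and write $\psi(g)=\psi(z_i)\ee(\overline{g-z_i})$. This expresses $H_j$
as a combination of the $\psi(z_i)$ with coefficients in $\cC^{\rm e}(X')$. Apply
Theorem \ref{qe} to the finitely many formulas describing these coefficients. Let
$\rho(x,z)$ consist of the residue field and value group coordinates of $x$ and
the $\rv$ of all the resulting polynomials, and let $S=\rho(X')$. The coefficients
are then pull-backs of functions in $\cC^{\rm e}(S)$. The formula for $\|H\|$
follows from (\ref{orth}).
\end{proof}

By the Ax--Kochen--Er\v{s}ov principle, $S_K$ and the functions $h_i$ on it depend
only on the residue field of $K$, for an $N$ independent of $H\in V$.

\section{Transfer of values}\label{results}

\subsection{The main results}
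We keep the data of \ref{data}.

\begin{theorem}[Transfer of values]\label{main}
There exist $N$ and $\delta>0$ with the following property. Let $K_1,K_2$ in
$\Loc_N$ have the same residue field, of characteristic $p$. For every
$\psi_1\in\cD_{K_1}$ and $x_1\in X_{K_1}$ there are $\psi_2\in\cD_{K_2}$ and
$x_2\in X_{K_2}$ such that, for all $H\in V$,
\begin{gather*}
\|H\|_{K_2}(x_2)=\|H\|_{K_1}(x_1),\\
|H_{K_2,\psi_2}(x_2)-H_{K_1,\psi_1}(x_1)|\leq p^{-\delta}\,\|H\|_{K_1}(x_1).
\end{gather*}
The last difference is zero for those $H_j$ which lie in $\cC^{\rm e}(X)$. If the
data are $t$-free, then $\psi_2$ can be prescribed arbitrarily in $\cD_{K_2}$.
\end{theorem}

\begin{theorem}[Exact transfer]\label{exact}
There exists $N$ with the following property. Let $F\in\Loc_N$ have positive
characteristic, and let $\psi\in\cD_F$ and $x\in X_F$. There is $e_0$ such that,
for every local field $K$ of characteristic zero with the same residue field as
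$F$ and with ramification index $\ord_K(p)\geq e_0$, there are $\psi'\in\cD_K$ and
$x'\in X_K$ with
\[
H_{K,\psi'}(x')=H_{F,\psi}(x)\qquad\text{for all }H\in V.
\]
\end{theorem}

\subsection{Inequalities}

\begin{cor}\label{bounds}
There exist $N$ and $\delta>0$ such that the following holds for all $H,G\in V$
and all $K_1,K_2\in\Loc_N$ with the same residue field. If
$|H_{K_1,\psi}|\leq|G_{K_1,\psi}|$ on $X_{K_1}$ for all $\psi\in\cD_{K_1}$, then
\[
|H_{K_2,\psi}|\leq|G_{K_2,\psi}|+p^{-\delta}\|G\|_{K_2}
\quad\text{on $X_{K_2}$, for all }\psi\in\cD_{K_2}.
\]
For $G\in\cC^{\rm e}(X)$ the right hand side is $(1+p^{-\delta})|G_{K_2}|$. If the
data are $t$-free, it is enough to assume the inequality over $K_1$ for one $\psi$.
\end{cor}

\begin{proof}
Take $\delta$ from Theorem \ref{main}, put $\varepsilon=p^{-\delta}$, and assume
$\varepsilon\leq1/2$. Fix $x\in X_{K_2}$. Applying the theorem with the two fields
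exchanged gives
\[
|H_{K_2,\psi}(x)|\leq|G_{K_2,\psi}(x)|
+\varepsilon\bigl(\|H\|_{K_2}(x)+\|G\|_{K_2}(x)\bigr)
\]
for every $\psi\in\cD_{K_2}$. In the $t$-free case this uses only one character of
$K_1$. Taking quadratic means over $\psi$, we get
$\|H\|_{K_2}(x)\leq3\|G\|_{K_2}(x)$. The error is thus at most
$4\varepsilon\|G\|_{K_2}(x)$, and it remains to decrease $\delta$ and enlarge $N$.
\end{proof}

Theorem \ref{main} also shows that $H\geq0$ over $K_1$ implies
${\rm Re}\,H\geq-p^{-\delta}\|H\|$ over $K_2$. The next statement is immediate
from Theorem \ref{exact}.

\begin{cor}\label{anyset}
There exists $N$ such that the following holds for every $F\in\Loc_N$ of positive
characteristic and every subset $W$ of $\CC^d$. Suppose that $(H_1,\dots,H_d)$
takes its values in $W$, for all $\psi$, over local fields of characteristic zero
with the same residue field as $F$ and with arbitrarily large ramification index.
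Then it takes its values in $W$ over $F$, for all $\psi$. \qed
\end{cor}

This applies for instance to the conditions $H_1\geq0$, $H_1\neq0$ and
$|H_1|\leq|H_2|$.

\subsection{Optimality}\label{examples}
In these examples $\cO=\ZZ$ and $p\geq5$. All but the last are $t$-free.

\begin{example}\label{exdelta}
\emph{The constant $1+p^{-\delta}$ cannot be replaced by $1$, and $\delta$ must
depend on the data.} Fix $d\geq2$ and let $i$ run over $0,\dots,d-1$. Let $X$ be
the set of $(c,x,\alpha,\eta)\in\VF^2\times\RF^d\times\RF^d$ with
\[
c^d=2,\qquad\sum_i\alpha_i\bar c^{\,i}=0,\qquad2\sum_i\alpha_i\eta_i=1.
\]
Put $z_i=\ee(\eta_i)\psi(c^ix)$ and $W=q^2\sum_i|\ee(\alpha_i)-1|^2$, and define
\[
H=W\Bigl(4d-\sum_i|z_i-1|^2\Bigr),\qquad G=4dW-1.
\]
Then $G\in\cC^{\rm e}(X)$. Let $p>d$ be one of the infinitely many primes modulo
which $2$ is a $d$-th power, and take the residue field $\FF_p$. Represent
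$\alpha_i$ by an integer $a_i$ with $|a_i|<p/2$. Then $a\neq0$ and
$16\sum a_i^2\leq W\leq40\sum a_i^2$.

Over $\FF_p\llp t\rrp$ we have $c\in\FF_p$. So $\sum a_ic^i=0$ and
$\prod z_i^{a_i}=\ee(1/2)=-\exp(\pi\sqrt{-1}/p)$. Hence
$\sum|a_i||z_i-1|\geq1$, and $W\sum|z_i-1|^2\geq1$ by Cauchy--Schwarz. Thus
$0\leq H\leq G$.

Over $\QQ_p$ the $c^i$ are linearly independent over $\QQ$. The morphism
$x\mapsto(\psi(c^ix))_i$ therefore has dense image in the torus, and
$\sup_xH=4dW$. By the pigeonhole principle there is a point of $X$ with all
$|a_i|\leq p^{1/d}$. Hence
\[
\sup H/G\geq1+\frac{p^{-2/d}}{160\,d^2}.
\]
So $\delta\leq2/d$ in Corollary \ref{bounds}, and consequently in Theorem
\ref{main}.
\end{example}

\begin{example}
\emph{Corollary \ref{anyset} has no converse, and the error in Corollary
\ref{bounds} cannot be replaced by a multiple of $|G|$.} On $X=\VF$ take $H=1$ and
$G=q(1+\psi(x))$. In characteristic $p$ we have
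$|G|\geq2p\sin(\pi/2p)\geq2$. In characteristic zero $\psi$ has dense image, so
$\inf|G|=0$.
\end{example}

\begin{example}
\emph{Large ramification is needed in Corollary \ref{anyset}.} Let $e$ be either
the constant function $1$ or the function $q$. On $X=\VF\setminus\{0\}$ take
\[
G=q^4|1-\psi(x)|^2+(\ord x+e)^2 .
\]
Let $K$ be totally ramified of degree $e$ over $\QQ_p$. If $\ord x=-e$, then $px$
is a unit, so $\psi(x)$ is a primitive $p^2$-th root of unity and
$|1-\psi(x)|\geq4/p^2$. Hence $G\geq1$ over $K$. Over $\FF_p\llp t\rrp$ the
function $G$ has zeros. So exact transfer fails from $\QQ_p$, and even from fields
of ramification index $p$.
\end{example}

\begin{example}
\emph{One character is not enough when $t$ occurs.} The function $\psi(1/t)-1$
vanishes for some character of $\FF_p\llp t\rrp$, and for no character in
$\cD_{\QQ_p}$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proofmain}

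\subsection{Reduction to definable sets}

\begin{prop}\label{sets}
Let $Z\subset\VF^m\times\RF^r\times\ZZ^{r'}$ be definable. There exist $N$ and
$\delta>0$ such that the following holds for $K_1,K_2\in\Loc_N$ with the same
residue field. For every $\psi_1\in\cD_{K_1}$ and $(z,s)\in Z_{K_1}$, with
$z\in K_1^m$, there are $\psi_2\in\cD_{K_2}$ and $z'\in K_2^m$ with
\[
(z',s)\in Z_{K_2}\qquad\text{and}\qquad
|\psi_2(z_i')-\psi_1(z_i)|\leq p^{-\delta}\quad(1\leq i\leq m).
\]
If $Z$ is defined in $\cL_0$, then $\psi_2$ can be prescribed.
\end{prop}

This implies Theorem \ref{main}. Indeed, take for $Z$ the graph of the map $\rho$
of Proposition \ref{normal}, and lift $x_1$ to a point of $X'_{K_1}$. We obtain a
point of $X'_{K_2}$ with the same image under $\rho$. By (\ref{nf}) the means
$\|H\|$ at the two points agree, and the values of $H$ differ by at most
$\sqrt n\,p^{-\delta}\|H\|$. The factor $\sqrt n$ is absorbed by halving $\delta$.
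The rest of this section is devoted to the proof of Proposition \ref{sets}.

\subsection{Small integers}
For $\nu\geq1$ let $K_{1,\nu}$ and $K_{2,\nu}$ be local fields with the same
residue field $k_\nu$, of characteristic $p_\nu>\nu$. Fix a nonprincipal
ultrafilter on the indices; ``almost all'' refers to it. Let $K_1$, $K_2$, $k$,
$\Gamma={}^*\ZZ$ and ${}^*\TT$ be the ultraproducts of the two sequences of
fields, of the $k_\nu$, of $\ZZ$ and of the unit circle $\TT$. Let $\cD_{K_i}$ be
the ultraproduct of the $\cD_{K_{i,\nu}}$. Its elements are morphisms
$K_i\to{}^*\TT$. Put $p=(p_\nu)$ and
\[
\cZ=\{a\in{}^*\ZZ:\ |a|^j<p\text{ for all integers }j\geq1\}.
\]
This is a subring of ${}^*\ZZ$; let $\cQ$ be its field of fractions. Nonzero
elements of $\cZ$ have nonzero image in $k$. So $\cQ$ embeds in $R_{K_1}$, in
$R_{K_2}$ and in $k$, compatibly with reduction.

For $\tau,\tau'\in{}^*\TT$, write $\tau\approx\tau'$ if
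$|\tau-\tau'|\leq p^{-\varepsilon}$ for some standard $\varepsilon>0$. This
equivalence relation is compatible with products. It is also compatible with
raising to powers $a\in\cZ$, since $|\tau^a-\tau'^a|\leq|a||\tau-\tau'|$.

\begin{lem}\label{ake}
A sentence with parameters in $\cQ\cup k\cup\Gamma$ holds in $K_1$ if and only if
it holds in $K_2$.
\end{lem}

\begin{proof}
We may assume that the valued field parameters form a tuple $a$ in $\cZ$. By
Theorem \ref{qe} it is enough to show that $\rv P(a)$ is the same in both fields,
for $P\in\cO[[t]][x]$. Write $P=\sum_jP_jt^j$ with $P_j\in\cO[x]$, and choose $J$
such that $P_0,\dots,P_J$ generate the ideal of all the $P_j$. If
$P_0(a_\nu),\dots,P_J(a_\nu)$ vanish in $\cO$ for almost all $\nu$, then $P(a)=0$
in both fields.

Otherwise let $j$ be minimal such that $P_j(a_\nu)\neq0$ in $\cO$ for almost all
$\nu$. The norms of the $P_j(a_\nu)$ are bounded by a fixed polynomial in the
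$|a_\nu|$, so they define a nonzero element of $\cZ$. An element of $\cO$ divides
its norm. Hence $P_j(a)$ has a nonzero image $\xi$ in $k$, and
$\rv P(a)=(j,\xi)$ in both fields.
\end{proof}

The next lemma is a simple case of the Erd\H{o}s--Tur\'an method. We write
$f^b=\prod_if_i^{b_i}$.

\begin{lem}\label{equi}
Let $f_\nu:E_\nu\to\TT^n$ be measurable maps on probability spaces. Suppose that,
for every nonzero $b\in\cZ^n$, the mean of $f_\nu^{b_\nu}$ is zero for almost all
$\nu$. Then for every $\tau\in{}^*\TT^n$ there is a point $\omega$ in the
ultraproduct of the $E_\nu$ with $f_i(\omega)\approx\tau_i$ for all $i$.
\end{lem}

\begin{proof}
Let $T_\nu\leq p_\nu$ be the largest integer such that $f_\nu^b$ has mean zero for
all $b\in\ZZ^n$ with $0<\max|b_i|\leq T_\nu$. If $T=(T_\nu)$ were in $\cZ$, the
hypothesis would fail for some $b$ with $\max|b_i|=T+1$. So $T\geq p^{1/j}$ for
some standard $j$.

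Work at an index $\nu$ with $T_\nu\geq1$, which we omit from the notation. Write
$f_i/\tau_i=\exp(2\pi\sqrt{-1}\,\theta_i)$, and consider
\[
\Phi=\prod_{i=1}^n\frac{\sin^2(\pi T\theta_i)}{T\sin^2(\pi\theta_i)},\qquad
\Sigma=\sum_{i=1}^n\sin^2(\pi\theta_i).
\]
Both $\Phi$ and $\Phi\Sigma$ are trigonometric polynomials of degree at most $T$
in each $\theta_i$. Their means over $E$ are therefore their constant terms,
namely $1$ and $n/2T$. As $\Phi\geq0$, there is $\omega\in E$ with
$\Sigma(\omega)\leq n/2T$. Then $|f_i(\omega)-\tau_i|^2\leq2n/T$ for all $i$.
\end{proof}

\subsection{Eliminating one variable at a time}
Here we work throughout in $\cL$, or throughout in $\cL_0$. By Lemma \ref{ake},
sets and functions definable over $\cQ$, that is, with parameters in
$\cQ\cup k\cup\Gamma$, make sense in both fields.

\begin{prop}\label{ultra}
Let $Y\subset\VF^m$ and $g_1,\dots,g_n:\VF^m\to\VF$ be definable over $\cQ$. For
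every $\psi_1\in\cD_{K_1}$ and $x\in Y_{K_1}$ there are $\psi_2\in\cD_{K_2}$ and
$x'\in Y_{K_2}$ such that
\[
\psi_2(g_i(x'))\approx\psi_1(g_i(x))\qquad(1\leq i\leq n).
\]
In the language $\cL_0$, the character $\psi_2$ can be prescribed.
\end{prop}

\begin{proof}
We first note that we may change basis. Let $a_1,\dots,a_n$ be a basis of $\cQ^n$,
and put $v_j=\sum_ia_{ji}g_i$. After dividing all the $a_j$ by one nonzero element
of $\cZ$, each $g_i$ is a linear combination of the $v_j$ with coefficients in
$\cZ$. It is then enough to prove the statement for the $v_j$. We always make this
rescaling below; it does not affect the other properties required of the bases.
We now argue by induction on $m$.

\medskip\noindent\emph{The case $m=0$.}
Here $Y$ is a sentence, true in both fields, and the $g_i$ are definable
constants. If such a constant lies in $R_{K_1}$, then by Lemma \ref{ake} it lies
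in $R_{K_2}$ and has the same residue. So $\psi_1$ and every $\psi_2$ agree on it.
In the language $\cL_0$ this is always the case. Indeed the $g_i$ are then
algebraic over $\cQ$ by Remark \ref{root}, and the valuation is trivial on $\cQ$.

In the language $\cL$, choose the basis so that $a_1,\dots,a_l$ span the subspace
of all $a\in\cQ^n$ with $\sum a_ig_i\in R_{K_1}$. The constants $v_1,\dots,v_l$
have just been dealt with. For nonzero $b\in\cZ^{n-l}$, the element
$\sum_{j>l}b_jv_j$ has negative valuation in $K_1$, hence also in $K_2$. By
(\ref{orth}), Lemma \ref{equi} applies to the map $\psi\mapsto(\psi(v_j))_{j>l}$
on $\cD_{K_2}$. It provides $\psi_2$.

\medskip\noindent\emph{The inductive step: choice of a basis.}
Write $x=(u,y)$ with $y\in K_1$, and put $A=\cQ\cup\{u_1,\dots,u_{m-1}\}$. An
element of $K_1$ definable over $A$ has the form $c(u)$, with
$c:\VF^{m-1}\to\VF$ definable over $\cQ$. If $y=c(u)$ is such an element, we apply
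the induction hypothesis to the set $\{u':(u',c(u'))\in Y\}$ and the functions
$g_i(u',c(u'))$.

Assume therefore that $y$ is not definable over $A$. By Lemma \ref{points}, it
lies in no finite set definable over $A$. By Theorem \ref{jac} we may then
consider the $\cQ$-linear map
\[
D:\cQ^n\longrightarrow K_1,\qquad
D(a)=\sum_ia_i\frac{\partial g_i}{\partial y}(u,y).
\]
Since the valuation is trivial on $\cQ$, the subspaces
$V_\beta=\{a:\ord D(a)\geq\beta\}$ form a finite filtration of $\cQ^n$. The map
$\ac\circ D$ induces a $\cQ$-linear injection of each graded piece
$V_\beta/V_{\beta+1}$ into $k$. Take for $a_1,\dots,a_n$ a basis of $\ker D$
together with lifts of bases of the graded pieces. For $D(a_j)\neq0$ write
$\rv D(a_j)=(\beta_j,\xi_j)$. Then
\begin{equation}\label{indep}
\text{for each $\beta$, the $\xi_j$ with $\beta_j=\beta$ are linearly independent
over $\cQ$.}
\end{equation}

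\medskip\noindent\emph{Choice of a ball.}
Apply Theorem \ref{jac} to the fiber $Y_u$ and the functions $v_j(u,\cdot)$. Let
$B$ be the fiber containing $y$, and let $c(u)$ be a point of $C$ closest to $y$.
Put $\zeta=\rv(y-c(u))$ and $\gamma=\ord(y-c(u))$. Then
\[
B=\{y':\rv(y'-c(u))=\zeta\}=\{y':\ord(y'-y)>\gamma\}.
\]
This ball is definable over $A$ and contained in $Y_u$. On it, the difference
quotients of $v_j(u,\cdot)$ have the same $\rv$ as $D(a_j)$.

Let $J$ be the set of $j$ with $D(a_j)\neq0$ and $\beta_j+\gamma<0$. For
$j\notin J$, the set $v_j(u,B)+M_{K_1}$ is a single coset of $M_{K_1}$. By Lemma
\ref{points} there are a function $r_j$ definable over $\cQ$ and $\eta_j\in k$
such that $v_j(u,\cdot)-r_j(u)$ is integral on $B$, with constant residue
$\eta_j$.

For $u'\in\VF^{m-1}$ put $B(u')=\{y':\rv(y'-c(u'))=\zeta\}$. Let $U$ be the set of
$u'$ such that
\begin{enumerate}
\item[(a)] $\{u'\}\times B(u')\subset Y$;
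\item[(b)] for $j\in J$, all difference quotients of $v_j(u',\cdot)$ on $B(u')$
have $\rv$ equal to $(\beta_j,\xi_j)$;
\item[(c)] for $j\notin J$, the function $v_j(u',\cdot)-r_j(u')$ is integral on
$B(u')$, with constant residue $\eta_j$.
\end{enumerate}
This set is definable over $\cQ$ and contains $u$. The induction hypothesis gives
$\psi_2$ and $u'\in U_{K_2}$ with $\psi_2(r_j(u'))\approx\psi_1(r_j(u))$ for
$j\notin J$. By (c),
\begin{equation}\label{rigid}
\psi_2(v_j(u',y'))\approx\psi_1(v_j(u,y))
\qquad\text{for all $j\notin J$ and $y'\in B(u')$.}
\end{equation}

\medskip\noindent\emph{Choice of a point.}
Let $b\in\cZ^J$ be nonzero. Put $f=\sum_{j\in J}b_jv_j(u',\cdot)$ and
$\beta=\min\{\beta_j:b_j\neq0\}$. By (b) and (\ref{indep}), no cancellation occurs
in the leading terms of the difference quotients, so that
\[
\ord(f(y')-f(y''))=\beta+\ord(y'-y'')\qquad\text{for }y'\neq y''\text{ in }B(u').
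\]
The same holds in $K_{2,\nu}$ for almost all $\nu$. In such a field, $f$ maps
$B(u')$ into a ball $B'=\{w:\ord(w-w_0)>\beta+\gamma\}$. For every $i>\gamma$ it
induces an injection from $B(u')$ modulo $\varpi^i$ to $B'$ modulo
$\varpi^{i+\beta}$, and these finite sets have the same cardinality. So $f$
carries the normalized Haar measure of $B(u')$ to that of $B'$. Since
$\beta+\gamma<0$, the ball $B'$ is a union of cosets of the valuation ring. Hence
$\psi_2\circ f$ has mean zero on $B(u')$.

Lemma \ref{equi} now gives $y'\in B(u')$ with
$\psi_2(v_j(u',y'))\approx\psi_1(v_j(u,y))$ for all $j\in J$. By (a) and
(\ref{rigid}), the point $x'=(u',y')$ has the required properties.
\end{proof}

\subsection{End of proof}
Suppose that Proposition \ref{sets} is false. For each $\nu$ choose a
counterexample for $N=\nu$ and $\delta=1/\nu$. It consists of fields $K_{1,\nu}$
and $K_{2,\nu}$, a character $\psi_{1,\nu}$, a point $(z_\nu,s_\nu)$ and, for the
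last assertion, a character $\psi_{2,\nu}$. In the ultraproduct, apply Proposition
\ref{ultra} to the fiber $Z_s$ and the coordinate functions. We get a standard
$\varepsilon>0$ such that, for almost all $\nu$, the conclusion of Proposition
\ref{sets} holds for the $\nu$-th counterexample with the bound
$p_\nu^{-\varepsilon}$. For $\nu>1/\varepsilon$ this is a contradiction. \qed

\section{Proof of Theorem \ref{exact}}\label{proofexact}

\subsection{Close fields}
Let $F$ and $K$ be local fields of characteristics $p$ and $0$ with the same
residue field $k$. Put $e=\ord_K(p)$ and assume that $p$ is unramified in
$\Omega$. Both $R_F/\varpi_F^e$ and $R_K/\varpi_K^e$ contain a unique copy of $k$
lifting the residue field, and both are isomorphic to $k[t]/t^e$, with $t$
corresponding to the uniformizer. As $\cO/p\cO$ is a product of finite fields, the
image of $\cO$ lies in that copy of $k$. We thus have an isomorphism of
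$\cO[[t]]$-algebras
\[
\iota:R_F/\varpi_F^e\longrightarrow R_K/\varpi_K^e
\]
which preserves $\rv$ on elements of valuation less than $e$.

\subsection{Lifting points}
As in section \ref{proofmain}, Theorem \ref{exact} follows from the next
statement, applied to the graph of $\rho$.

\begin{prop}
Let $Z\subset\VF^m\times\RF^r\times\ZZ^{r'}$ be definable. There exists $N$ such
that the following holds for $F\in\Loc_N$ of positive characteristic,
$\psi\in\cD_F$ and $(z,s)\in Z_F$. For every $K$ of characteristic zero with the
same residue field and with $\ord_K(p)$ large enough, there are $\psi'\in\cD_K$
and $(z',s)\in Z_K$ with $\psi'(z_i')=\psi(z_i)$ for all $i$.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_l$ be the polynomials attached to $Z$ by Theorem \ref{qe}, and
let $D\geq1$ bound their degrees. For $I\subset\{1,\dots,l\}$, let
$\Phi_I(n,\mu,L)$ be the following formula in three variables of sort $\ZZ$:
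\begin{quote}
for every $w\in\VF^m$ with all $\ord w_i\geq-n$ and with $\ord P_j(w)\geq L$ for
$j\in I$, there is a common zero $w'$ of the $P_j$, $j\in I$, with all
$\ord(w_i'-w_i)\geq\mu$.
\end{quote}
Choose $N$ such that Theorem \ref{qe} applies to $Z$, the Ax--Kochen--Er\v{s}ov
principle applies to all the $\Phi_I$, and primes $p>N$ are unramified in
$\Omega$.

Given $(z,s)\in Z_F$, let $I=\{j:P_j(z)=0\}$. Choose $n\geq0$ with all
$\ord z_i\geq-n$, and then $\mu\geq1$ with $\mu>nD+\ord P_j(z)$ for all
$j\notin I$. Since $\varpi_F^{-n}R_F^m$ is compact, $\Phi_I(n,\mu,L)$ holds in $F$
for some $L\geq\mu$. It then holds in every $K$ with the same residue field.

Suppose that $e=\ord_K(p)\geq L+nD$. Choose $w\in\varpi_K^{-n}R_K^m$ with
$\varpi_K^nw\equiv\iota(\varpi_F^nz)$. Then, for all $j$,
\[
\varpi_K^{nD}P_j(w)\equiv\iota\bigl(\varpi_F^{nD}P_j(z)\bigr)\bmod\varpi_K^e .
\]
So $\ord P_j(w)\geq L$ for $j\in I$, and $\rv P_j(w)=\rv P_j(z)$ for $j\notin I$.
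By $\Phi_I(n,\mu,L)$ there is a common zero $z'$ of the $P_j$, $j\in I$, with
$z'\equiv w$ modulo $\varpi_K^\mu$. For $j\notin I$ we have
\[
\ord(P_j(z')-P_j(w))\geq\mu-nD>\ord P_j(w).
\]
Hence $\rv P_j(z')=\rv P_j(z)$ for all $j$, and $(z',s)\in Z_K$.

Finally, as $e>n$, the map $\iota$ induces a group isomorphism from
$\varpi_F^{-n}R_F/M_F$ to $\varpi_K^{-n}R_K/M_K$. It is the identity on the
residue field and sends the class of $z_i$ to that of $z_i'$. Transport $\psi$ by
this isomorphism and extend the result to a character of $K/M_K$. This gives
$\psi'$.
\end{proof}

\section{Change of residue field and transfer of integrals}\label{last}

\subsection{From prime fields to all residue fields}

\begin{theorem}\label{horizontal}
Let $H\in\cC^{\exp}(X)$. Let $\mathcal P$ be a set of prime ideals of $\cO$ of
degree one, having density one. Suppose that for each $\fp\in\mathcal P$ there is
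a local field $K$ with residue field $\cO/\fp$ such that $H_{K,\psi}=0$ for all
$\psi\in\cD_K$. Then there is $N$ such that $H_{K,\psi}=0$ for all $K\in\Loc_N$
and all $\psi\in\cD_K$. If $X$ and $H$ are $t$-free, the hypothesis is needed for
only one $\psi$ for each $\fp$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and from Corollary \ref{bounds} with
$G=0$ and $K_1=K_2$.

We start by removing the characters. By Proposition \ref{normal}, $H_{K,\psi}$
vanishes for all $\psi$ if and only if $h_1,\dots,h_n$ vanish on $S_K$. Extend the
$h_i$ by zero to $\RF^r\times\ZZ^{r'}$ and write, for $k=k_K$,
\[
h_i(\xi,\gamma)=\sum_{w\in k}n_i(\xi,w,\gamma)\,\ee(w),
\qquad n_i\in\cC(\RF^{r+1}\times\ZZ^{r'}).
\]
The $n_i$ have rational values. Put
\[
m_k(\gamma)=\sum_i\sum_{\xi\in k^r}\sum_{w\in k}
\bigl(n_i(\xi,w,\gamma)-n_i(\xi,0,\gamma)\bigr)^2 .
\]
If $m_k=0$, then all $h_i$ vanish. The converse holds for $k=\FF_p$, because the
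only rational linear relation between the $p$-th roots of unity is that their sum
is zero. We therefore know that $m_{\cO/\fp}=0$ for all but finitely many
$\fp\in\mathcal P$. It is enough to prove that $m_k=0$ for all $k$ of large
characteristic.

Next we express $m_k$ by point counts. By Theorem \ref{qe}, a definable set with
no valued field variable is a finite union of products of a set defined by a ring
formula over $\cO$ and a Presburger set. It follows that, in large characteristic,
\begin{equation}\label{counts}
m_k(\gamma)=\sum_l A_{l,\gamma}(q)\,\#Y_l(k).
\end{equation}
Here the finitely many $Y_l$ are defined by ring formulas and are independent of
$\gamma$. The $A_{l,\gamma}$ are elements of
$\QQ[\LL,\LL^{-1},(1-\LL^{-i})^{-1}:i>0]$, independent of $k$.

By Kiefe's theorem \cite{Ki}, in all large finite fields a ring formula is
equivalent to a Boolean combination of formulas $\exists T\ P(y,T)=0$. Where
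$P(y,\cdot)$ is nonzero, the number of its roots is bounded. So the truth value of
such a formula is a polynomial with rational coefficients in this number. Products
of numbers of roots count points in fiber products. We may therefore assume that
the $Y_l$ in (\ref{counts}) are affine schemes of finite type over $\cO$.

Fix a prime $\ell$. For a separated scheme $Y$ of finite type over $\cO$, let
$\chi_Y$ be the virtual character of ${\rm Gal}(\bar\Omega/\Omega)$ on
$\sum(-1)^iH^i_c(Y_{\bar\Omega},\QQ_\ell)$. For all but finitely many $\fp$, these
representations are unramified at $\fp$, and
$\#Y(k)=\chi_Y({\rm Frob}_\fp^f)$ for every extension $k$ of degree $f$ of
$\cO/\fp$. Here ${\rm Frob}_\fp$ is the geometric Frobenius; see
\cite[Chapters 4 and 9]{Se}. Choose $N$ such that this holds above all $p>N$, for
the $Y_l$ and for the affine line. This $N$ does not depend on $\gamma$.

Now fix $\gamma$. Let $\Delta$ be a common denominator of the $A_{l,\gamma}$,
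taken to be a product of a power of $\LL$ and of factors $\LL^i-1$. Then
\[
\Delta(q)\,m_k(\gamma)=\Theta({\rm Frob}_\fp^f),\qquad
\Theta=\sum_l(\Delta A_{l,\gamma})(\chi_{{\mathbf A}^1})\,\chi_{Y_l}.
\]
The continuous class function $\Theta$ vanishes on ${\rm Frob}_\fp$ for a set of
primes of density one. By the Chebotarev theorem these conjugacy classes are
dense, so $\Theta=0$. As $\Delta(q)\neq0$, we get $m_k(\gamma)=0$ for every $k$ of
characteristic greater than $N$.
\end{proof}

\subsection{Transfer principle for integrals with parameters}
Let $S\to\Lambda$ and $S'\to\Lambda$ be definable maps. Let $\varphi$ and
$\varphi'$ be relatively integrable constructible exponential Functions on $S$ and
$S'$, as in \cite[Theorem 9.2.4]{CL}. Denote their integrals along the fibers by
\[
I_{K,\psi}=\mu_{\Lambda_K}(\varphi_{K,\psi}),\qquad
I'_{K,\psi}=\mu_{\Lambda_K}(\varphi'_{K,\psi}).
\]

\begin{theorem}[Transfer principle for exponential integrals]
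There exist $N$ and $\delta>0$ such that the following statements hold. All
inequalities and identities are understood for all values of the parameter and all
characters.
\begin{enumerate}
\item Let $K_1,K_2\in\Loc_N$ have the same residue field. If $|I|\leq|I'|$ over
$K_1$, then $|I|\leq|I'|+p^{-\delta}\|I'\|$ over $K_2$.
\item Let $F\in\Loc_N$ have positive characteristic. If $|I|\leq|I'|$ over fields
of characteristic zero with the same residue field as $F$ and arbitrarily large
ramification index, then $|I|\leq|I'|$ over $F$.
\item If $I=I'$ over the completions of $\Omega$ at a set of primes of degree one
having density one, then $I=I'$ over every field in $\Loc_N$.
\end{enumerate}
If $\Lambda$, $I$ and $I'$ are $t$-free, the hypotheses of \textup{(1)} and
\textup{(3)} are needed for only one character of each field.
\end{theorem}

\begin{proof}
By the specialization principle of \cite[\S9.1]{CL}, the families $I$ and $I'$ lie
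in $\cC^{\exp}(\Lambda)$. Apply Corollary \ref{bounds}, Corollary \ref{anyset} and
Theorem \ref{horizontal}.
\end{proof}

\begin{remark}
The transfer principle of \cite{CL} is the case $I'=0$ of (1), applied to a
difference of two integrals. For a theory of integration in a language with no
symbol for the uniformizer, see \cite{CH} and \cite[\S3.2]{Cl}. As in the earlier
transfer principles, our results concern large residue characteristic only. Our
proof does not give explicit values of $N$ and $\delta$.
\end{remark}

\end{document}
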